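\documentclass[a4paper,UKenglish,cleveref,autoref]{lipics-v2021}
\usepackage{amsmath,amssymb,xspace}

\newcommand{\N}{\mathbb{N}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\Q}{\mathbb{Q}}
\newcommand{\mat}{\mathrm{M}}
\newcommand{\id}{\mathrm{id}}
\newcommand{\tr}{\mathrm{tr}}
\newcommand{\V}{\mathcal{V}}
\newcommand{\Reach}{\mathrm{Reach}}
\newcommand{\Gr}{\mathrm{Gr}}
\newcommand{\norm}[1]{\lVert #1\rVert}
\newcommand{\np}{\textsc{NP}\xspace}
\newcommand{\pspace}{\textsc{PSpace}\xspace}
\newcommand{\expspace}{\textsc{ExpSpace}\xspace}
\newcommand{\nexp}{\textsc{NExp}\xspace}
\newcommand{\conexp}{\textsc{coNExp}\xspace}

\title{Reachability in Affine Integer VASS Below Quadratic Growth}
\author{Claude}{}{}{}{}
\date{Autonomous unpublished manuscript}
\authorrunning{Claude}
\Copyright{Claude}
\ccsdesc{Theory of computation~Formal languages and automata theory}
\keywords{Affine counter systems, matrix monoids, weighted automata, polynomial growth}
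\nolinenumbers
\hideLIPIcs

\begin{document}
\maketitle

\begin{abstract}
We study integer vector addition systems with states whose transitions apply
affine maps. When the matrices of such a system generate a finite monoid,
reachability was known to be \pspace-hard and to lie in \expspace. We prove that
it is \pspace-complete, and that it remains in \pspace for every system whose
counters grow subquadratically in the length of a run, even if the monoid is
infinite. This threshold is sharp, since reachability is undecidable at
quadratic growth. We further show that the exact degree of growth of a system,
or of a $\Z$-weighted automaton, can be computed in polynomial space, and that
inclusion between reachability sets of subquadratic systems is \conexp-complete.
The upper bounds all rest on a polynomial bound on the bitsize of the invariant
subspaces that govern the growth of an integer matrix monoid.
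\end{abstract}

\section{Introduction}
\subsection{Main Results}

Counter systems with affine updates model resets, transfers and copies, as found
in broadcast protocols and in abstractions of multithreaded programs. Their
reachability problem is undecidable over the natural numbers, and a standard
over-approximation lets the counters range over the
integers~\cite{HH14,BHMR21}. Reachability is still undecidable in general, so
one looks for conditions on the updates under which it can be solved. In this
paper we determine the complexity under the best-known such condition,
finiteness of the matrix monoid, and extend the result to all systems of less
than quadratic growth.

An \emph{affine $\Z$-VASS} $\V$ of dimension $d$ has a finite set $Q$ of states,
some of them final, an initial configuration $q_0(x_0)\in Q\times\Z^d$, and
finitely many transitions $(p,A,b,q)\in Q\times\mat_d(\Z)\times\Z^d\times Q$.
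Such a transition leads from $p(x)$ to $q(Ax+b)$. Numbers are written in binary.
The set $\Reach(\V)$ consists of all $x$ such that $q(x)$ is reachable for some
final state $q$. The \emph{growth function} $\gamma_\V(k)$ is the largest norm
of such an $x$ that is reached within $k$ steps, or $0$ if there is none. We
call $\V$ \emph{subquadratic} if $\gamma_\V(k)=o(k^2)$. Three questions will
concern us.
\begin{enumerate}
\item \textbf{Reachability Problem}: given $\V$ and $y\in\Z^d$, is
  $y\in\Reach(\V)$?
\item \textbf{Growth Problem}: given $\V$ and $i\in\N$, is
  $\gamma_\V(k)=O(k^i)$?
\item \textbf{Inclusion Problem}: given $\V$ and $\V'$, is
  $\Reach(\V)\subseteq\Reach(\V')$?
\end{enumerate}

A system has the \emph{finite-monoid property} if its matrices generate a finite
monoid. After $k$ steps the counters hold
$A_k\cdots A_1x_0+\sum_{j=1}^k A_k\cdots A_{j+1}b_j$, so such a system is
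subquadratic. The converse fails: the updates $(x,y)\mapsto(x+y,y)$ and
$(x,y)\mapsto(x,-y)$ generate an infinite monoid, yet give linear growth.

\begin{theorem}\label{thm:reach}
The Reachability Problem is \pspace-complete for subquadratic affine $\Z$-VASS,
and also for those with the finite-monoid property. It is undecidable for a
fixed system with $\gamma_\V(k)=O(k^2)$.
\end{theorem}

Nothing is assumed about the rate at which $\gamma_\V(k)/k^2$ tends to zero, or
about the counter values at non-final states. The promise can itself be checked
in polynomial space.

\begin{theorem}\label{thm:growth}
The Growth Problem for arbitrary affine $\Z$-VASS is in \pspace.
\end{theorem}

\begin{theorem}\label{thm:inclusion}
The Inclusion Problem is \conexp-complete for subquadratic affine $\Z$-VASS, and
also for those with the finite-monoid property.
\end{theorem}

We prove the upper bounds in the more general setting of $\Z$-weighted automata.
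As a consequence, membership in monoids of integer matrices of subquadratic
growth is \pspace-complete (Corollary~\ref{cor:membership}). The technical core
is Theorem~\ref{thm:size}: a monoid of polynomial growth has a canonical chain
of invariant subspaces, and this chain has equations of polynomial bitsize.

\subsection{Context and Related Work}

When all matrices are the identity, or more generally resets, reachability is
\np-complete and inclusion is \conexp-complete~\cite{HH14,CHH18}. The
finite-monoid property originates in work on loop acceleration~\cite{FL02}.
Blondin, Haase, Mazowiecki and Raskin~\cite{BHMR21} proved that it makes
reachability decidable, by storing an element of the monoid in the control
state. They showed \pspace-hardness already for permutation matrices. They
obtained a matching upper bound for classes whose monoids are exponentially
bounded in the dimension, such as transfers and copies. For arbitrary finite
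monoids they relied on the non-elementary bound of Mandel and
Simon~\cite{MS77}. Bumpus, Haase, Kiefer, Stoienescu and Tanner~\cite{BHKST20}
then proved that a finite monoid of rational $n\times n$ matrices has diameter
$2^{O(n^2\log n)}$, and deduced an \expspace bound for reachability.
Theorem~\ref{thm:reach} closes the remaining gap.

Recently, Ait El Manssour, Guttenberg, Lhote, Shirmohammadi and
Worrell~\cite{AGLSW26} showed that the entries of a finite matrix monoid have
polynomial bitsize, and hence that finiteness, and membership in finite monoids,
are in \pspace. Their proof controls the semisimple part of a product by traces
and the remainder by nilpotency of the radical. Proposition~\ref{prop:norm}
adapts that argument to infinite monoids, and we use their finiteness test as a
subroutine. The finite-monoid case of Theorem~\ref{thm:reach} can also be
obtained by combining their bound with the construction of~\cite{BHMR21}. The
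subquadratic case and Theorem~\ref{thm:growth} require more, because the finite
monoids that matter there act on subspaces and quotients that are not part of
the input.

The theory of polynomial growth for $\Z$-weighted automata goes back to
Sch\"utzenberger~\cite{Sch62}; see also~\cite[Chapter~9]{BR11} and~\cite{BCH16}.
The degree of growth is an integer, and it is reflected in a block triangular
form whose diagonal blocks generate finite monoids. Colcombet,
Dou\'eneau-Tabot and Lopez~\cite{CDL23} identified the functions of polynomial
growth with the $\Z$-polyregular functions and showed that the degree is
computable. Semilinearity at linear growth can be read off from these structural
results, but they come without the size bounds that we need. For nonnegative
matrices the degree is computable in polynomial time~\cite{WS91,JPB08}. We know
of no earlier complexity bound for computing it when entries may be negative.

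Our main step is to bound the size of this block triangular form. By the
diameter bound, the finite monoid on each diagonal block is determined by
relations between words of exponential length. We evaluate those relations in
the original, infinite monoid, and show that they are equations for the block.
Polynomial growth then turns exponential length into polynomial bitsize.

\section{Preliminaries}

We write $\norm{x}$ for the maximum norm of a vector and $\norm{a}$ for the
induced, submultiplicative, norm of a matrix. For a finite set
$X\subseteq\mat_n(\Q)$, let $X^*$ be the monoid it generates and $X^{\le k}$ the
set of products of at most $k$ generators, including $\id$. The set $X^{<k}$ is
defined likewise. Put
\[\gamma_X(k):=\max\{\norm{a}: a\in X^{\le k}\}.\]
We say that $X$ has \emph{polynomial growth} if $\gamma_X$ is bounded by a
polynomial.

\subsection{Small Numbers and Semilinear Sets}

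Relative to an input of size $s\ge2$, a number is \emph{small} if its absolute
value is at most $2^{s^c}$, where $c$ is a constant that does not depend on the
input. A set of rational vectors or matrices is small if its elements have small
norm and a small common denominator. Dimensions will always be polynomial in $s$,
so a small set has a small number of elements.

\begin{lemma}\label{lem:projection}
If $F\subseteq\Q^n$ is the kernel of a small integer matrix, then there is a
small $\pi\in\mat_n(\Q)$ with $\pi^2=\pi$ and image $F$.
\end{lemma}
\begin{proof}
If $F=\Q^n$, take $\pi=\id$. Otherwise write $F=\ker Z$, where $Z$ is small and
has linearly independent rows. Inverting a nonsingular square submatrix of
maximal size gives, by Cramer's rule, a small $Z'$ with $ZZ'=\id$. Take
$\pi=\id-Z'Z$.
\end{proof}

A \emph{linear set} has the form $b+\N p_1+\dots+\N p_r$, for integer vectors
$b$ (the \emph{base}) and $p_1,\dots,p_r$ (the \emph{periods}). A
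\emph{semilinear set} is a finite union of linear sets. We use the following
normal form of Kopczy\'nski and To; see~\cite{KT10}
and~\cite[Theorem~4.1]{To10}.

\begin{theorem}\label{thm:parikh}
The Parikh image of a nondeterministic finite automaton with $N$ states and
$\ell\ge 2$ letters is a union of linear sets with at most $\ell$ periods each.
The number of these sets, the entries of their bases and periods, and the time
needed to compute them are all at most $(\ell N)^{O(\ell^2)}$.
\end{theorem}

\subsection{Weighted Automata}\label{sec:wa}

A \emph{weighted automaton} consists of a finite alphabet $\Sigma$, a morphism
$\mu:\Sigma^*\to\mat_n(\Z)$, a vector $v\in\Z^n$ and an integer $d\times n$
matrix $\eta$. It computes the function $f(w)=\eta\,\mu(w)\,v\in\Z^d$, so words
act from right to left. We put $X:=\mu(\Sigma)$ and
$\gamma_f(k):=\max_{|w|\le k}\norm{f(w)}$.

An affine $\Z$-VASS $\V$ translates into a weighted automaton whose letters are
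the transitions of $\V$. Take one block of $d+1$ coordinates for each state, and
encode $q(x)$ by placing $(x,1)$ in block $q$ and zero elsewhere. The letter
$(p,A,b,q)$ maps block $p$ to block $q$ by $(x,t)\mapsto(Ax+tb,t)$ and
annihilates the other blocks. The vector $v$ encodes the initial configuration,
and $\eta$ adds up the blocks of the final states. Then $f(w)=(x,1)$ if $w$ is a
run to a configuration $q(x)$ with $q$ final, and $f(w)=0$ otherwise. Hence
\begin{equation}\label{eq:encoding}
\Reach(\V)=\{x:(x,1)\in f(\Sigma^*)\}
\qquad\text{and}\qquad
\gamma_\V\le\gamma_f\le\gamma_\V+1 .
\end{equation}

A weighted automaton is \emph{minimal} if the vectors $\mu(w)v$ span $\Q^n$ and
the rows of the matrices $\eta\mu(w)$ span the space of all row vectors. The
next lemma is standard.

\begin{lemma}\label{lem:minimal}
Given a weighted automaton, one can compute in polynomial time a minimal one,
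again with integer entries, for the same function $f$. For a minimal automaton
there is a constant $c$, depending on the automaton, such that
$\gamma_f(k)\le c\,\gamma_X(k)$ and $\gamma_X(k)\le c\,\gamma_f(k+2n)$ for all
$k$.
\end{lemma}
\begin{proof}
The span $W$ of $X^*v$ has a basis inside $X^{<n}v$, found by breadth-first
search. From it we compute a basis of the lattice $W\cap\Z^n$ in polynomial time
using the Hermite normal form~\cite{KB79}. This lattice contains $v$ and is
invariant under $X$. In its basis we obtain an equivalent integer automaton with
the first spanning property.

In the same way, compute a matrix $Z$ whose rows form a basis of the lattice of
integer vectors in the span of the rows of all $\eta\mu(w)$. Define integer
matrices by $\mu'(w)Z=Z\mu(w)$, $\eta'Z=\eta$ and $v'=Zv$. The new automaton is
equivalent and has the second spanning property. It keeps the first because $Z$
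is surjective over $\Q$.

The first inequality is clear. For the second, minimality implies that each
entry of $\mu(w)$ is a linear combination, with coefficients independent of $w$,
of coordinates of the vectors $f(uwu')$ with $|u|,|u'|<n$.
\end{proof}

If $f=0$ then minimisation yields $n=0$ and all our questions are trivial. We
assume $n\ge1$ from now on.

\subsection{Finite Monoids and the Radical}\label{sec:radical}

We need three results on finite matrix monoids.

\begin{theorem}\label{thm:finite}
Let $X$ be a finite set of rational $m\times m$ matrices, where $m\le n$.
\begin{description}
\item[(i)] If $X^*$ is infinite, then some element of $X^*$ has infinitely many
  distinct powers~\cite{MZ75}.
\item[(ii)] If $X^*$ is finite, then $X^*=X^{\le L}$, where
  $L=L(n)=2^{O(n^2\log (2n))}$ depends only on $n$~\cite[Theorem~1]{BHKST20}.
\item[(iii)] Finiteness of $X^*$ is decidable in
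  \pspace~\cite[Section~5]{AGLSW26}.
\end{description}
\end{theorem}

Let $X\subseteq\mat_n(\Q)$ and let $E$ be the algebra spanned by $X^*$. The
spans of the sets $X^{\le k}$ increase strictly until they reach $E$, so $E$ is
spanned by $X^{<n^2}$. By Dickson's classical criterion,
\[J:=\{a\in E:\tr(ab)=0\text{ for all }b\in E\}\]
is the radical of $E$. In particular it is a nilpotent two-sided ideal. The
subspaces $J^j\Q^n$ therefore decrease strictly until they vanish, which gives
$J^n=\{0\}$. We set $J^0:=E$.

\section{Structure Theory of Monoids of Polynomial Growth}

Throughout this section and the next, $X\subseteq\mat_n(\Z)$ is finite and
$H\ge2$ bounds the norms of its elements. We first make the hypothesis of
polynomial growth quantitative. We then describe the chain of subspaces that
determines the degree of growth.

\subsection{A Uniform Norm Bound}

The following proposition adapts the height argument
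of~\cite[Section~4]{AGLSW26}; the use of traces goes back to~\cite{Sch62}.
A telescoping sum lets us avoid any change of basis.

\begin{proposition}\label{prop:norm}
If $X$ has polynomial growth, then for all $k\in\N$,
\[\gamma_X(k)\le K^n(k+1)^{n-1},
  \qquad\text{where } K:=(H+1)\,n^{3n^2+2}H^{n^2}.\]
\end{proposition}
\begin{proof}
Every eigenvalue of every $a\in X^*$ has modulus at most $1$, as otherwise the
powers of $a$ would grow exponentially. Thus $\tr(a)$ is an integer in $[-n,n]$.

Choose $c_1,\dots,c_r\in X^{<n^2}$ whose classes form a basis of $E/J$. Since
$\id\notin J$, we may take $c_1=\id$. The form $(a,b)\mapsto\tr(ab)$ is
nondegenerate on $E/J$, so the integer matrix $T=(\tr(c_ic_j))_{i,j}$ is
nonsingular. For $a\in X^*$, let $\overline a=\sum_i\lambda_ic_i$ be the unique
linear combination of the $c_i$ with $a-\overline a\in J$. Then
$T\lambda=(\tr(ac_j))_j$. As $|\det T|\ge1$ and $r\le n^2$, Cramer's rule gives
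$|\lambda_i|\le r!\,n^r\le n^{3n^2}$. Hence $\norm{\overline a}\le K/(H+1)$.

Consider a product $a=a_k\cdots a_1$ of generators. Put $p_j:=a_j\cdots a_1$ and
$\delta_j:=a_j\,\overline{p_{j-1}}-\overline{p_j}$. Then $\delta_j\in J$ and
$\norm{\delta_j}\le K$. Since $\overline{p_0}=\id$, telescoping gives
\begin{equation}\label{eq:telescope}
a=\overline a+\sum_{j=1}^k a_k\cdots a_{j+1}\,\delta_j .
\end{equation}
We prove by induction on $m\in\{1,\dots,n\}$ that
\[\norm{az}\le K^m(k+1)^{m-1}\norm{z}
  \qquad\text{for all } k\in\N,\ a\in X^{\le k},\ z\in J^{n-m}.\]
If $m=1$ then $\delta_jz\in J^n=\{0\}$, so $az=\overline az$
by~\eqref{eq:telescope}. If $m\ge2$ then the induction hypothesis applies to
$\delta_jz\in J^{n-m+1}$, and~\eqref{eq:telescope} yields
\[\norm{az}\le K\norm z+k\,K^{m-1}(k+1)^{m-2}\,K\norm z
  \le K^m(k+1)^{m-1}\norm z .\]
The proposition is the case $m=n$, $z=\id$.
\end{proof}

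\subsection{The Finite-Orbit Filtration}

Let $U\subseteq W$ be $X$-invariant subspaces of $\Q^n$. We say that $X$
\emph{acts finitely} on $W/U$ if $X^*$ induces a finite monoid of linear maps on
$W/U$. By considering a basis, this is equivalent to every vector of $W/U$
having a finite orbit. Define
\[F_0:=\{0\},\qquad
  F_i:=\{x\in\Q^n:\ X^*x\text{ is finite modulo }F_{i-1}\}\quad(i\ge1).\]
These form an increasing chain of invariant subspaces. Moreover, $F_i$ is the
largest invariant subspace $W\supseteq F_{i-1}$ such that $X$ acts finitely on
$W/F_{i-1}$.

The link between such chains and the degree of growth is
classical~\cite{Sch62,BR11,BCH16}. We prove it in the form that we need.

\begin{lemma}\label{lem:degree}
Let $x\in\Q^n$, $i\in\N$ and $\gamma_x(k):=\max\{\norm{ax}:a\in X^{\le k}\}$.
\begin{description}
\item[(i)] If $x\in F_{i+1}$, then $\gamma_x(k)=O(k^i)$.
\item[(ii)] If $x\notin F_i$ and $X$ has polynomial growth, then
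  $\gamma_x(k)=\Omega(k^i)$.
\end{description}
\end{lemma}
\begin{proof}
Both items are clear for $i=0$, so let $i\ge1$.

We prove Item~(i) by induction on $i$. Choose a finite set $Y\ni x$ of
representatives of $X^*x$ modulo $F_i$. For $a\in X$ and $y\in Y$ we have
$ay=y'+z$, where $y'\in Y$ and $z$ lies in a fixed finite subset of $F_i$. Hence
\[a_k\cdots a_1x=y_k+\sum_{j=1}^k a_k\cdots a_{j+1}z_j\]
with $y_k\in Y$ and all $z_j$ in that subset. By induction each summand has norm
$O(k^{i-1})$.

We turn to Item~(ii). Let $a\in X^*$. Its characteristic polynomial is monic,
has integer coefficients, and has all its roots in the closed unit disc. By
Kronecker's theorem the nonzero eigenvalues of $a$ are roots of unity. Choose a
common multiple $e(a)\ge n$ of their orders. Then $a^{e(a)}$ is similar to the
direct sum of a zero matrix and a unipotent matrix, so its positive powers are
given by a polynomial:
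\[a^{e(a)j}=\sum_{t\ge0} j^t\,B_t(a)\qquad(j\ge1).\]
By interpolation, each $B_t(a)$ is a rational linear combination of powers of
$a$.

We claim that if $h\ge1$ and $y\notin F_h$, then there are $a,u\in X^*$ and
$t\ge1$ with $B_t(a)\,u\,y\notin F_{h-1}$. Let $W$ be spanned by $F_{h-1}$ and
$X^*y$. The monoid induced on $W/F_{h-1}$ is infinite. By
Theorem~\ref{thm:finite}(i), there is $a\in X^*$ such that $a^{e(a)}$ and
$a^{2e(a)}$ differ on $W/F_{h-1}$. Thus some $B_t(a)$ with $t\ge1$ is nonzero on
$W/F_{h-1}$. The classes of the vectors $uy$ span this quotient, which proves
the claim.

Starting from $y_i:=x$, the claim gives vectors
$y_{h-1}:=B_{t_h}(a_h)\,u_h\,y_h\notin F_{h-1}$ for $h=i,\dots,1$. In particular
$y_0\ne0$. On positive integers, the function
\[P(j_1,\dots,j_i):=a_1^{e(a_1)j_1}u_1\cdots a_i^{e(a_i)j_i}u_i\,x\]
is a polynomial in which $j_1^{t_1}\cdots j_i^{t_i}$ has coefficient $y_0$. Its
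total degree $D$ is therefore at least $i$. The homogeneous part of degree $D$
is nonzero at some point $z$ with positive integer coordinates. Then
$\norm{P(jz)}=\Theta(j^D)$, and $P(jz)$ is the image of $x$ under a product of
$O(j)$ generators. Since $\gamma_x$ is nondecreasing, Item~(ii) follows.
\end{proof}

Applying Item~(i) to a basis of $\Q^n$, and Item~(ii) to a vector outside
$F_{i+1}$ if there is one, we obtain the following.

\begin{corollary}\label{cor:degree}
For every $i\in\N$,
\[\gamma_X(k)=O(k^i)\iff\gamma_X(k)=o(k^{i+1})\iff F_{i+1}=\Q^n.\]
\end{corollary}

\section{Size Bound for the Filtration}

A monoid can have invariant subspaces of arbitrarily large bitsize, and the
definition of $F_i$ supplies no equations. It would also not suffice to bound
$F_1$ and recurse on $\Q^n/F_1$, since a polynomial overhead at each of $n$
levels accumulates to an exponential one. In this section we express equations
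for all the $F_i$ directly in terms of the original generators.

Let $L$ be as in Theorem~\ref{thm:finite}(ii). For $i\ge1$, consider the short
relations that hold on $F_i/F_{i-1}$, viewed as matrices acting on all of
$\Q^n$:
\[R_i:=\{a-a' :\ a,a'\in X^{\le L+1},\ (a-a')F_i\subseteq F_{i-1}\}.\]

\begin{lemma}\label{lem:relations}
For every $i\ge1$,
\[F_i=\{x\in\Q^n:\ rbx\in F_{i-1}\text{ for all }r\in R_i
  \text{ and }b\in X^{<n^2}\}.\]
\end{lemma}
\begin{proof}
Let $W$ be the right-hand side. Since $X^{<n^2}$ spans $E$, we may let $b$ range
over all of $X^*$ without changing $W$. Hence $W$ is an invariant subspace. It
contains $F_i$, by invariance of $F_i$ and the definition of $R_i$.

For the converse, let $a$ be a product of $L+1$ generators. As $X$ acts finitely
on $F_i/F_{i-1}$, Theorem~\ref{thm:finite}(ii) provides $a'\in X^{\le L}$ with
$a-a'\in R_i$. Taking $b=\id$ in the definition of $W$, we see that $a$ and $a'$
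also agree on $W/F_{i-1}$. Repeating this replacement, every element of $X^*$
agrees on $W/F_{i-1}$ with an element of $X^{\le L}$. So $X$ acts finitely on
$W/F_{i-1}$, and $W\subseteq F_i$.
\end{proof}

\begin{theorem}\label{thm:size}
If $X$ has polynomial growth, then each of $F_1,\dots,F_n$ is the kernel of an
integer $n\times n$ matrix of norm $(nH)^{O(n^4)}$. The implied constant does
not depend on $n$ or $X$.
\end{theorem}
\begin{proof}
Applying Lemma~\ref{lem:relations} $i$ times shows that $F_i$ is the common
kernel of the integer matrices
\[r_1b_1\,r_2b_2\cdots r_ib_i\qquad(r_j\in R_j,\ b_j\in X^{<n^2}).\]
Proposition~\ref{prop:norm} gives
$\norm{r_j}\le2K^n(L+2)^{n-1}=(nH)^{O(n^3)}$, and $\norm{b_j}\le H^{n^2}$. For
$i\le n$ the displayed matrices thus have norm $(nH)^{O(n^4)}$. Select a maximal
linearly independent set among all their rows, and pad it with zero rows.
\end{proof}

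\section{Short Witnesses Below Quadratic Growth}

For a function $f:\Sigma^*\to\Z^d$, write
\[\Gr(f):=\{(|w|,f(w)):w\in\Sigma^*\}\subseteq\Z^{1+d}.\]
We show that when $f$ is subquadratic, this is the set of path weights of a
graph of exponential size. A vertex records the current vector modulo $F_1$,
together with a guess of how the rest of the computation will act on $F_1$. The
second component is the device used for finite monoids in~\cite{BHMR21}. We then
use the graph to bound the length of a shortest word with a prescribed value.

\begin{theorem}\label{thm:semilinear}
Let $f$ be computed by a weighted automaton of size $s$, and suppose that
$\gamma_f(k)=o(k^2)$. Then $\Gr(f)$ is a union of a small number of linear sets,
each with a small base and at most $2d+2$ periods, all small. Such a
representation is computable in time $2^{s^{O(1)}}$.
\end{theorem}
\begin{proof}
By Lemma~\ref{lem:minimal} we may assume that the automaton is minimal, and then
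$\gamma_X(k)=o(k^2)$. Corollary~\ref{cor:degree} gives $F_2=\Q^n$. By
Theorem~\ref{thm:size}, there is therefore an invariant subspace $F$, the kernel
of a small integer matrix, such that $X$ acts finitely on both $F$ and $\Q^n/F$:
namely $F=F_1$. Any subspace with these properties will do. We find one in
exponential time by trying all matrices within the bound of
Theorem~\ref{thm:size} and applying Theorem~\ref{thm:finite}(iii).

Let $\pi$ be a small projection onto $F$, given by Lemma~\ref{lem:projection},
and let $\Delta$ be its least common denominator. Put $\rho:=\id-\pi$.
Invariance of $F$ means that
\begin{equation}\label{eq:invariance}
\pi a\pi=a\pi\qquad\text{and}\qquad\rho a\rho=\rho a\qquad(a\in X^*).
\end{equation}
Define
\[Y:=\{\rho av:a\in X^*\},\qquad S:=\{a\pi:a\in X^*\}.\]
The vector $\rho av$ depends only on the action of $a$ on $\Q^n/F$, and the
matrix $a\pi$ depends only on its action on $F$. By
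Theorem~\ref{thm:finite}(ii), we may restrict $a$ to $X^{\le L}$ in both
definitions. By Proposition~\ref{prop:norm}, the sets $Y$ and $S$ are then
small, with common denominator $\Delta$. They can be computed in exponential
time by closing $\{\rho v\}$ under $y\mapsto\rho ay$, and $\{\pi\}$ under
$m\mapsto am$, for $a\in X$.

Form a graph with vertex set $(Y\times S)\cup\{\mathsf{in},\mathsf{out}\}$ and
the following weighted edges, for all $y\in Y$, $m\in S$ and $a\in X$:
\begin{align*}
\mathsf{in}&\longrightarrow(\rho v,\,m) &&\text{of weight }(0,\,\eta mv),\\
(y,\,ma\pi)&\xrightarrow{\ a\ }(\rho ay,\,m) &&\text{of weight }(1,\,\eta may),\\
(y,\,\pi)&\longrightarrow\mathsf{out} &&\text{of weight }(0,\,\eta y).
\end{align*}
The endpoints are indeed vertices, by~\eqref{eq:invariance}.

Fix $a_1,\dots,a_k\in X$ and put $x_j:=a_j\cdots a_1v$. There is exactly one
path from $\mathsf{in}$ to $\mathsf{out}$ with labels $a_1,\dots,a_k$: first
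components are determined forwards from $\mathsf{in}$, and second components
backwards from $\mathsf{out}$. By~\eqref{eq:invariance}, its inner vertices are
\[(y_j,m_j)=(\rho x_j,\ a_k\cdots a_{j+1}\pi)\qquad(0\le j\le k).\]
Since $m_{j-1}=m_ja_j\pi$, we have
\[m_jx_j-m_{j-1}x_{j-1}=m_ja_j(\id-\pi)x_{j-1}=m_ja_jy_{j-1}.\]
Summing over $j$ gives
\[m_0v+\sum_{j=1}^k m_ja_jy_{j-1}+y_k=\pi x_k+\rho x_k=x_k.\]
So the path has weight $(k,\eta x_k)$, and $\Gr(f)$ is precisely the set of
weights of paths from $\mathsf{in}$ to $\mathsf{out}$.

Multiplied by $\Delta^2$, all edge weights become small integer vectors. Take an
alphabet of $\ell=2d+2$ letters, standing for the unit vectors of $\Z^{1+d}$ and
their negatives. Replace each edge by a nonempty path of small length whose
letters add up to the scaled weight. The result is a finite automaton with a
small number $N$ of states. As $\ell$ is polynomial in $s$, the bound
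$(\ell N)^{O(\ell^2)}$ of Theorem~\ref{thm:parikh} is small too. Map the linear
sets provided by that theorem to $\Q^{1+d}$ by adding up the letters and
dividing by $\Delta^2$. The union of the images is $\Gr(f)$. Since each image
lies in $\Z^{1+d}$, its base and periods are integer vectors.
\end{proof}

\begin{remark}
Conversely, suppose that $\Gr(f)$ is semilinear. Lengths are nonnegative and
there are finitely many words of each length, so every nonzero period has a
positive first coordinate. Hence $\gamma_f(k)=O(k)$. The subquadratic automata
are thus exactly those for which $\Gr(f)$ is semilinear.
\end{remark}

For the next step we use the Steinitz lemma, in the manner of Eisenbrand and
Weismantel~\cite{EW20}. It states that vectors in $\mathbb{R}^d$ of norm at most
$B$ that sum to zero can be ordered so that every partial sum has norm at most
$dB$~\cite{GS80}.

\begin{corollary}\label{cor:short}
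Under the hypotheses of Theorem~\ref{thm:semilinear}, every $y\in f(\Sigma^*)$
equals $f(w)$ for some $w$ with $|w|\le2^{s^{O(1)}}(1+\norm y)$.
\end{corollary}
\begin{proof}
Choose one of the linear sets that contains a point $(k,y)$. Let its base be
$(k_0,b)$ and its periods be $(k_i,p_i)$, all of norm at most a small integer
$B\ge1$. Write $z:=y-b$ as a sum of $t$ of the $p_i$, with repetitions allowed
and $t$ minimal. The corresponding point of the linear set gives a word of value
$y$ and length at most $(t+1)B$.

It remains to bound $t$. Add $\norm z$ auxiliary vectors from $\{-1,0,1\}^d$
with sum $-z$, and order the whole family by the Steinitz lemma. The partial
sums take at most $(2dB+1)^d$ values. The auxiliary vectors cut the remaining
ones into at most $\norm z+1$ blocks. Within a block no partial sum repeats,
since otherwise we could delete a nonempty subfamily of sum zero, contradicting
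minimality. Hence $t\le(\norm z+1)(2dB+1)^d$.
\end{proof}

\section{Reachability and Membership}

We now prove the decidable half of Theorem~\ref{thm:reach}, and then show that
its hypothesis cannot be weakened to quadratic growth.

\begin{proposition}\label{prop:value}
Given a weighted automaton with $\gamma_f(k)=o(k^2)$ and a vector $y$, one can
decide in \pspace whether $y\in f(\Sigma^*)$.
\end{proposition}
\begin{proof}
Minimise the automaton. Guess a word $w$ letter by letter from the right,
storing only $\mu(w)v$ and $|w|$. Accept when $\eta\mu(w)v=y$, and reject when
$|w|$ exceeds the bound of Corollary~\ref{cor:short}. That bound has
polynomially many bits. By Proposition~\ref{prop:norm}, so has every stored
vector. Savitch's theorem completes the proof.
\end{proof}

The next construction is the familiar encoding of Diophantine equations by
linear updates. We include it to record the growth rate that it needs.

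\begin{proposition}\label{prop:undecidable}
There is an affine $\Z$-VASS $\V$ with $\gamma_\V(k)=O(k^2)$ for which
$\Reach(\V)$ is not recursive.
\end{proposition}
\begin{proof}
By Matiyasevich's theorem~\cite{Mat93}, there are integer polynomials
$P_1,\dots,P_r$ in variables $z_1,\dots,z_m$ such that
\[U:=\{z_1\in\N:\ \exists z_2,\dots,z_m\in\N\ \ P_1=\dots=P_r=0\}\]
is not recursive. After introducing further variables for monomials, we may
assume that each $P_j$ has degree at most $2$.

The system has a counter $z_i$ for each variable, a counter $z_{ij}=z_{ji}$ for
each product of two variables, and $r$ spare counters, all initially zero. For
each $i$, the initial state has a loop that simultaneously adds $1$ to $z_i$,
adds $2z_i+1$ to $z_{ii}$, and adds $z_j$ to $z_{ij}$ for all $j\ne i$. These
loops maintain $z_{ij}=z_iz_j$ and produce every $z\in\N^m$. One further
transition leads to the only final state and replaces the counter vector by
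$(z_1,P_1,\dots,P_r,0,\dots,0)$. This is an affine function of the counters.
After $k$ steps all counters are $O(k^2)$, and $(u,0,\dots,0)\in\Reach(\V)$ if
and only if $u\in U$.
\end{proof}

\begin{proof}[Proof of Theorem~\ref{thm:reach}]
The upper bound follows from~\eqref{eq:encoding} and
Proposition~\ref{prop:value}. The problem is \pspace-hard when all matrices are
permutation matrices~\cite{BHMR21}, and such systems have the finite-monoid
property. The last assertion is Proposition~\ref{prop:undecidable}.
\end{proof}

\begin{corollary}\label{cor:membership}
Given a finite set $X\subseteq\mat_n(\Z)$ with $\gamma_X(k)=o(k^2)$ and a matrix
$a$, deciding whether $a\in X^*$ is \pspace-complete.
\end{corollary}
\begin{proof}
Let $X$ act on $\mat_n(\Z)\cong\Z^{n^2}$ by left multiplication, start from the
identity matrix, and output all coordinates. Proposition~\ref{prop:value}
applies to this automaton. Hardness holds already for monoids of transformations
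of a finite set~\cite{Koz77}, which are finite monoids of zero--one matrices.
\end{proof}

\section{Growth and Inclusion}

The size bound of Theorem~\ref{thm:size} holds in every degree. It allows the
whole filtration to be guessed and then verified.

\begin{proposition}\label{prop:growth}
Given a weighted automaton, one can decide in polynomial space whether
$\gamma_f$ is bounded by a polynomial and, if so, compute the least $i\in\N$
with $\gamma_f(k)=O(k^i)$.
\end{proposition}
\begin{proof}
After minimisation we may replace $\gamma_f$ by $\gamma_X$. By
Proposition~\ref{prop:norm}, it suffices to decide for each $i<n$ whether
$\gamma_X(k)=O(k^i)$.

Guess $i$ integer $n\times n$ matrices within the bound of
Theorem~\ref{thm:size}, and let $G_1,\dots,G_i$ be their kernels. Put
$G_0:=\{0\}$ and $G_{i+1}:=\Q^n$. In polynomial time, check that the $G_j$ form
a nondecreasing chain of invariant subspaces, and compute the matrices induced
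by $X$ on each $G_j/G_{j-1}$. Accept if $X$ acts finitely on all these
quotients, which is tested by Theorem~\ref{thm:finite}(iii).

If the procedure accepts, then $G_j\subseteq F_j$ for all $j$, by induction.
Hence $F_{i+1}=\Q^n$, and Corollary~\ref{cor:degree} gives
$\gamma_X(k)=O(k^i)$. Conversely, if $\gamma_X(k)=O(k^i)$ then $F_{i+1}=\Q^n$,
and by Theorem~\ref{thm:size} the guess $G_j=F_j$ is available and leads to
acceptance. We conclude by Savitch's theorem.
\end{proof}

Together with~\eqref{eq:encoding}, this proves Theorem~\ref{thm:growth}.

For inclusion we use two facts about Presburger arithmetic with congruence
predicates. An existential formula can be converted into an equivalent
quantifier-free formula in exponential time~\cite{HKMMZ24}, and satisfiability
of quantifier-free formulas is in \np; see~\cite{Haa18}.

\begin{proof}[Proof of Theorem~\ref{thm:inclusion}]
By~\eqref{eq:encoding} and Theorem~\ref{thm:semilinear}, we can express
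$\Reach(\V)$ in exponential time as a union of exponentially many sets, one for
each linear set. Each is defined by an existential formula of polynomial size,
because a linear set has polynomially many periods, all of polynomial bitsize.
Eliminate quantifiers from each of these formulas separately. This yields, in
exponential time, a quantifier-free formula $\varphi$ defining $\Reach(\V)$. In
the same way we obtain $\varphi'$ defining $\Reach(\V')$. The inclusion fails if
and only if $\varphi\wedge\neg\varphi'$ is satisfiable, which can be decided in
\nexp.

The problem is \conexp-hard already when all matrices are the
identity~\cite{HH14,CHH18}.
\end{proof}

\section{Discussion}

Measured by the growth of the counters, reachability in affine $\Z$-VASS passes
directly from \pspace-complete to undecidable, and the change occurs at degree
two. The complexity of locating a given system on this scale is less clear. We
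have no lower bound matching Theorem~\ref{thm:growth}. The proof of
Proposition~\ref{prop:growth} uses only polynomial-size guesses, polynomial-time
linear algebra and finiteness tests, so it places the Growth Problem in \np
relative to an oracle for finiteness of matrix monoids. Another question is
whether the exponent $n^4$ in Theorem~\ref{thm:size} can be lowered. Finally,
some classes of systems with exponential growth have decidable
reachability~\cite{BHMR21}, and it would be useful to have a single condition
covering both these and the subquadratic systems.

\end{document}
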